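\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}{Problem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\head}[1]{\smallskip\noindent\underline{\textbf{#1}}}

\begin{document}
\title[A density theorem for multivariate splines]{A density theorem for sampling
and Gabor frames of multivariate B-splines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{B-splines, Beurling density, Gabor frames, irrational lattices,
shift-invariant spaces, stable sampling.}

\begin{abstract}
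A set $X\subset\R^d$ is a set of stable sampling for a space of cardinal splines if the
norm of every spline is comparable to the norm of its samples on $X$. Such a set has
density at least one. In several variables, it is an open problem to find sufficient
conditions near this bound for sets without product structure. In this paper, we solve
it for tensor product splines of large order and for all lattices that satisfy an
explicit irrationality condition, hence for almost every lattice in every dimension.
Such a lattice is a set of stable sampling for all large orders if and only if its
density exceeds one. The order has to be large in one variable only, and for almost every
lattice shape it needs to grow only polylogarithmically as the density tends to one. The
density criterion extends to periodic nonuniform sets and to the associated B-spline
Gabor frames.
\end{abstract}
\maketitle

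\section{Introduction}
A basic task of sampling theory is to decide from which discrete sets a spline can be
recovered in a stable way. Let $Q_1=\chi_{[0,1)}$ and $Q_{n+1}=Q_n*Q_1$ be the
B-splines. Throughout the paper, $d\ge2$ and $\bn=(n_1,\dots,n_d)$ with all $n_j\ge2$.
For $1\le p\le\infty$, put
$$Q_{\bn}(t)=\prod_{j=1}^dQ_{n_j}(t_j),\qquad
V^p(Q_{\bn})=\Big\{\sum_{k\in\Z^d}c_kQ_{\bn}(\cdot-k):~c\in\ell^p(\Z^d)\Big\}.$$
The same series with arbitrary complex coefficients is called a \textit{spline of order}
$\bn$. A discrete set $X\subset\R^d$ is a \textit{set of stable sampling} for
$V^p(Q_\bn)$ if there are constants $C_1,C_2>0$ such that
\begin{equation}\label{sampling}
C_1\|f\|_p\le\big\|(f(\xi))_{\xi\in X}\big\|_p\le C_2\|f\|_p,
\end{equation}
for all $f\in V^p(Q_\bn)$. This property is closely tied to the frame property of the
Gabor system
$$\mathcal{G}(Q_\bn,X\times\Z^d)=
\{e^{2\pi i\langle m,\cdot\rangle}Q_\bn(\cdot-\xi):~\xi\in X,~m\in\Z^d\}.$$

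The lower Beurling density of a set of stable sampling is at least one. On the line this
bound is sharp. Aldroubi and Gr\"ochenig \cite{AG} deduced from the Schoenberg--Whitney
theorem \cite{SW} that a separated set with maximal gap less than one samples splines of
every order. Gr\"ochenig, Romero and St\"ockler \cite{GRS} showed that density greater
than one suffices for totally positive generators of Gaussian type.

Much less is known for $d\ge2$. Sufficiently fine sets are sets of stable sampling
\cite{AF}, and product sets can be treated one variable at a time. But density alone is
not sufficient, since $\epsilon\Z\times2\Z$ fails for every order and every
$\epsilon>0$. Results near the critical density for other geometries have relied on
complex analysis. Romero, Ulanovskii and Zlotnikov \cite{RUZ} obtained them for the
bivariate Gaussian and for product sets rotated to a rational slope. Luef and Wang
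\cite{LW} studied Gaussian Gabor frames on generic lattices, under a density assumption
stronger than the necessary one. Splines have no analytic continuation, and their
multivariate collocation matrices are not totally positive. As far as we know, the
following problem has remained open even for rotated square lattices in the plane.

\begin{prob}\label{problem}
Is a typical lattice of density greater than one a set of stable sampling for
multivariate splines of sufficiently large order?
\end{prob}

The order must be allowed to depend on the lattice. Indeed, for any fixed $\bn$ and any
fixed density, the lattices with a sufficiently short dual vector form a nonempty open
set, and each of them has a translate that misses the support of $Q_\bn$.

We call a lattice $\Lambda=A\Z^d$ \textit{nonresonant} if, for any $d$ linearly
independent elements $(\lambda^j,k^j)$ of $\Lambda\times\Z^d$, the vectors
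$\lambda^j-k^j$ are linearly independent in $\R^d$. In other words,
\begin{equation}\label{NR}
\det(AM_1-M_2)\ne0\quad\text{for all }M_1,M_2\in\Z^{d\times d}\text{ with }
\operatorname{rank}\begin{bmatrix}M_1\\M_2\end{bmatrix}=d.
\end{equation}
By the Cauchy--Binet formula, \eqref{NR} holds whenever the number $1$ and the minors of
$A$ of all sizes are linearly independent over $\mathbb{Q}$. Thus almost every lattice
is nonresonant. We call $X$ \textit{admissible} if it is a finite nonempty union of
cosets of a nonresonant lattice $\Lambda$ and $\xi_1-\xi_1'\notin\Z$ for all distinct
$\xi,\xi'\in X$. Its density $D(X)$ is the number of cosets divided by $|\det A|$. Every
nonresonant lattice is admissible (Lemma \ref{arith}). Our main result answers Problem
\ref{problem}.

\begin{thm}\label{main}
For an admissible set $X\subset\R^d$, the following statements are equivalent:
\begin{enumerate}
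\item[$(i)$] $D(X)>1$.
\item[$(ii)$] There is $n_0$ such that every translate of $X$ is a set of stable
sampling for $V^p(Q_\bn)$ whenever $n_1\ge n_0$ and $1\le p\le\infty$.
\item[$(iii)$] There is $n_0$ such that $\mathcal{G}(Q_\bn,X\times\Z^d)$ is a frame for
$L^2(\R^d)$ whenever $n_1\ge n_0$.
\item[$(iv)$] $X$ is a set of stable sampling for $V^2(Q_\bn)$ for some $\bn$.
\end{enumerate}
\end{thm}

After a linear change of variables, we see that for almost every pair of matrices with
$|\det AB|<1$ and all large $n_1$, the window $Q_\bn(B^{T}\cdot)$ generates a Gabor frame
on $A\Z^d\times B\Z^d$. The existence of compactly supported smooth frame windows for
these lattices is due to Caragea, Kolountzakis and Pfander \cite{CKP}, who build the
window from a tile adapted to the two lattices.

Theorem \ref{main} follows from a counting criterion of Schoenberg--Whitney type, which
applies to each fixed order.

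\begin{thm}\label{criterion}
Let $X$ be admissible with $D(X)>1$. Assume that
\begin{equation}\label{count}
\#\Big(X\cap\big(x+(0,L)\times(0,1)^{d-1}\big)\Big)\ge L-n_1+2,
\end{equation}
for all $x\in\R^d$ and all integers $L\ge n_1$. Then no nonzero spline of order $\bn$,
of any growth, vanishes on a translate of $X$. Consequently, all translates of $X$ are
sets of stable sampling for $V^p(Q_\bn)$, $1\le p\le\infty$, and
$\mathcal{G}(Q_\bn,X\times\Z^d)$ is a frame.
\end{thm}

For example, a nonresonant lattice that meets every translate of $(0,1)^d$ samples
splines of all orders. For a typical lattice shape, a very moderate order is enough even
close to the critical density.

\begin{thm}\label{order}
Let $\epsilon>0$. For almost every lattice $\Lambda_0$ of density one, there is a
constant $C$ with the following property. For all but countably many $D\in(1,2]$, the
conclusions of Theorem \ref{criterion} hold for $X=D^{-1/d}\Lambda_0$ whenever
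$$n_1\ge C\Big(\log\frac{2}{D-1}\Big)^{d+\epsilon}.$$
\end{thm}

Thus, for large $n_1$, the sufficient density exceeds the necessary one by at most
$2\exp(-cn_1^{1/(d+\epsilon)})$. We have not been able to decide whether one fixed order
can serve for all these $D$.

The main idea of the proof is to separate the polynomial pieces of a spline from their
cells. Each piece is required to vanish at the sample points in a movable cube. If the
resulting solution space has finite dimension, then it cannot change when the cube
slides, and so it is zero. We get finite dimension by sending the knots in one variable
to infinity. Freezing the combinatorial pattern of a collocation matrix, treating its
minors as analytic functions of the shift, and transporting them by an irrational
rotation are ideas used in one variable by Belov, Kulikov and Lyubarskii \cite{BK,BKL}.

Section 2 collects the arithmetic of nonresonant lattices and reduces stable sampling to
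a uniqueness problem. Section 3 contains the lemmas that solve this problem. The three
theorems are proved in Section 4.

\section{Characterizations of stable sampling on admissible sets}
We use the following standard facts \cite{Sch}. The function $Q_\bn$ is continuous, is
positive on $\prod_j(0,n_j)$, vanishes elsewhere, and satisfies $Q_\bn(\bn-t)=Q_\bn(t)$.
Its integer shifts sum to one, and $\|f\|_p\asymp\|c\|_p$ on $V^p(Q_\bn)$. The shifts
that do not vanish on a given \textit{cell} $C_k=k+(0,1)^d$, $k\in\Z^d$, are linearly
independent there. The univariate splines of order $n$ are the $C^{n-2}$ functions that
are polynomials of degree less than $n$ between consecutive integers.

From now on, $X$ is admissible with lattice $\Lambda$, the vectors $e_1,\dots,e_d$ form
the standard basis, and $|\cdot|$ is the maximum norm. A \textit{cube} is always open,
with edges parallel to the axes. For a cube $U$, let
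$$a_L(U)=\sum_{l=0}^{L-1}\#\big(X\cap(U+le_1)\big).$$

\begin{lem}\label{arith}
Let $\Lambda$ be nonresonant.
\begin{enumerate}
\item[$(i)$] If $0\ne\lambda\in\Lambda$, then $\lambda_1\notin\Z$. In particular,
$\Lambda\cap\Z^d=\{0\}$.
\item[$(ii)$] Each group $\Lambda+\Z e_j$ is dense in $\R^d$. Moreover,
$a_L(U)/L\to D(X)w^d$ as $L\to\infty$, uniformly over all cubes $U$ of side $w$.
\item[$(iii)$] Every proper subspace of $\R^d$ meets $\Lambda+\Z^d$ in a discrete group.
\end{enumerate}
\end{lem}
\begin{proof}
$(i)$ Otherwise $(\lambda,\lambda_1e_1),(0,e_2),\dots,(0,e_d)$ are independent elements
of $\Lambda\times\Z^d$ whose differences lie in $e_1^\perp$.

$(ii)$ Suppose that a nonzero vector $\eta$ of the dual lattice $\Lambda^*$ has
$\eta_j\in\Z$. Then $(\lambda,le_j)\mapsto\langle\eta,\lambda-le_j\rangle$ maps a group
of rank $d+1$ into $\Z$. Its kernel contains $d$ independent elements whose differences
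lie in $\eta^\perp$, which is impossible. By the Kronecker--Weyl theorem, translation by
$e_j$ on $\R^d/\Lambda$ is therefore minimal and uniquely ergodic. The function
$x\mapsto\#(X\cap(U+x))$ is Riemann integrable on this torus with mean $D(X)w^d$, so its
ergodic averages converge uniformly.

$(iii)$ The pairs $(\lambda,k)$ with $\lambda-k$ in the subspace form a group of rank
less than $d$. A basis of this group extends to $d$ independent elements of
$\Lambda\times\Z^d$. Hence the corresponding differences are independent over $\R$.
\end{proof}

The next theorem is essentially known. The link with Gabor frames goes back to Janssen
\cite{J} and Ron and Shen \cite{RS}. The last assertion combines Beurling's method of
weak limits with the independence of $p$ that goes back to Sj\"ostrand \cite{Sj}; see
\cite{GRS} for $d=1$. We include the short proof.

\begin{thm}\label{char}
The following statements are equivalent:
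\begin{enumerate}
\item[$(i)$] $X$ is a set of stable sampling for $V^2(Q_\bn)$.
\item[$(ii)$] All translates of $X$ are sets of stable sampling for $V^2(Q_\bn)$, with
common bounds.
\item[$(iii)$] $\mathcal{G}(Q_\bn,X\times\Z^d)$ is a frame for $L^2(\R^d)$.
\end{enumerate}
If no nonzero $f\in V^\infty(Q_\bn)$ vanishes on a translate of $X$, then $(ii)$ holds,
and it holds for every $V^p(Q_\bn)$, $1\le p\le\infty$.
\end{thm}
\begin{proof}
The upper bound in \eqref{sampling} always holds, uniformly over the translates. If
$(i)$ holds, then the lower bound holds for $x+X$ with $x$ in the dense group
$\Lambda+\Z^d$. For finitely supported $c$, the sum $\sum_\xi|f(x+\xi)|^2$ is continuous
in $x$. This gives $(ii)$, and the converse is trivial.

For $h\in L^2(\R^d)$, let $f^x=\sum_kh(x+k)Q_\bn(\cdot-k)$. By Parseval's identity,
$$\sum_{\xi,m}\big|\langle h,e^{2\pi i\langle m,\cdot\rangle}Q_\bn(\cdot-\xi)\rangle\big|^2
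=\int_{[0,1]^d}\sum_{\xi\in X}|f^x(\bn-x+\xi)|^2\,dx.$$
Thus $(ii)$ implies $(iii)$. For the converse, take $h=\sum_kc_k\chi_{k+U}$ with $c$
finitely supported, and shrink the cube $U\subset C_0$ to a point.

Now assume the uniqueness property. We claim that
\begin{equation}\label{linf}
\|c\|_\infty\le C\sup_{\xi\in X}|f(x+\xi)|,\qquad c\in\ell^\infty(\Z^d),~x\in\R^d.
\end{equation}
Otherwise there are $c^\nu$ of norm one and points $x^\nu$ for which the supremum tends
to zero. After translations by $\Z^d$ and $\Lambda$, we may assume that
$|c_0^\nu|\ge1/2$ and that $(x^\nu)$ is bounded. A subsequential limit is a nonzero
element of $V^\infty(Q_\bn)$ that vanishes on a translate of $X$. This proves
\eqref{linf}.

Fix $k$, put $\omega(t)=e^{-\delta|t-k|}$, and let $\tilde f$ have the coefficients
$\tilde c_i=\omega(i)c_i$. Then
$|\tilde f-\omega f|\le(e^{\delta|\bn|}-1)\|\tilde c\|_\infty$. For small $\delta$,
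independent of $k$ and $x$, the estimate \eqref{linf} for $\tilde f$ yields
$$|c_k|\le2C\sup_{\xi\in X}e^{-\delta|x+\xi-k|}|f(x+\xi)|.$$
For $p<\infty$, we take $p$-th powers, replace the supremum by a sum, and sum over $k$.
\end{proof}

\section{Key Lemmas}
Throughout this section, the hypotheses of Theorem \ref{criterion} are in force. We
first show that \eqref{count} leaves some room.

\begin{lem}\label{room}
There are $w_1\in(0,1)$ and $L_0\in\mathbb{N}$ such that every cube $U$ of side at least
$w_1$ satisfies $a_L(U)\ge L-n_1+1$ for all $L\ge1$, and $a_L(U)\ge L+n_1$ for all
$L\ge L_0$.
\end{lem}
\begin{proof}
Choose $w_0<1$ with $D(X)w_0^d>1$. Lemma \ref{arith}$(ii)$ gives $L_0$ such that the
second inequality holds for all cubes of side at least $w_0$. It remains to prove the
first inequality for $n_1\le L<L_0$. Suppose that it fails for cubes $U_\nu$ whose sides
increase to one. After translating by $\Lambda$ and passing to a subsequence, we may
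assume that $L$ is fixed and that $U_\nu$ tends to a unit cube $U$. The open box spanned
by $U,\dots,U+(L-1)e_1$ contains at least $L-n_1+2$ points of $X$. By admissibility, at
most one of them lies on a wall between two of these cubes. The others are counted by
$a_L(U_\nu)$ for large $\nu$, which is a contradiction.
\end{proof}

The following form of the Schoenberg--Whitney theorem is classical.

\begin{lem}\label{onedim}
Let $n\ge2$ and $Y\subset\R$. Suppose that each open interval with integer endpoints and
length $L$ contains at least $L-n+1$ points of $Y$, and at least $L+n$ points if
$L\ge L_0$. Then a univariate spline $\sigma$ of order $n$ that vanishes on $Y$ is zero.
\end{lem}
\begin{proof}
Suppose that $\sigma$ is real and nonzero. Take a maximal run of consecutive intervals
$[l,l+1]$ on none of which $\sigma$ vanishes identically. Between two zeros of $\sigma$
in the run, $\sigma'$ takes both signs. On $L$ consecutive intervals, the step function
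$\sigma^{(n-1)}$ has at most $L-1$ sign changes.

\head{Case: 1} The run is infinite. On a part of length $L=L_0$, the function $\sigma'$
has at least $L+n-1$ sign changes. Each of the next $n-2$ differentiations loses at most
one. So $\sigma^{(n-1)}$ has at least $L+1$ sign changes, which is impossible.

\head{Case: 2} The run has finite length $L$. Then $\sigma,\dots,\sigma^{(n-2)}$ vanish
at both ends. Hence $\sigma'$ has at least $\max(L-n+2,1)$ sign changes, and each of the
next $n-2$ differentiations gains at least one. So $\sigma^{(n-1)}$ has at least $L$
sign changes, which is again impossible.
\end{proof}

We now treat the translation of $X$ as an indeterminate. Let $\F=\R(z_1,\dots,z_d)$ be
the field of rational functions and $z=(z_1,\dots,z_d)$. Let $R\subset\Z^d$. Consider
real functions $\varphi_\alpha$ on $\bigcup_{k\in R}C_k$ that are polynomials on each
cell, with only finitely many of them nonzero on any one cell. We call the set $\cP$ of
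all sums
$$f=\sum_\alpha c_\alpha\varphi_\alpha,\qquad c_\alpha\in\F,$$
a \textit{space over} $R$. No restriction is placed on the coefficients. On $C_k$, the
function $f$ is given by a polynomial $f_k\in\F[t_1,\dots,t_d]$. For a cube $U$ of any
size and position, the \textit{equations of} $U$ are
\begin{equation}\label{eqU}
f_k(\xi+z)=0,\qquad k\in R,~\xi\in X,~\xi-k\in U.
\end{equation}
Let $K(\cP,U)$ be the $\F$-vector space of all $f\in\cP$ that satisfy them. It decreases
as $U$ increases. We record two properties.

First, each equation is a linear form in finitely many $c_\alpha$. The space of all
families $(c_\alpha)$ is the full dual of the space of such forms. Therefore:
\begin{equation}\label{finite}
\parbox{0.82\textwidth}{if $K(\cP,U)=0$, then every coefficient of every $f_k$ is a
finite $\F$-linear combination of the forms in \eqref{eqU}.}
\end{equation}

Second, call $g\in\Z^d$ a \textit{period} of $\cP$ if $R+g=R$ and translation by $g$
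maps $\cP$ onto itself. Given a period $g$ and $\lambda\in\Lambda$, let $\phi$ be the
automorphism of $\F$ over $\R$ with $\phi(z)=z+g-\lambda$. Define $\Phi:\cP\to\cP$ by
applying $\phi$ to the coefficients and replacing $t$ by $t+g$. Then $\Phi$ is a
semilinear bijection, $(\Phi f)_k=0$ if and only if $f_{k+g}=0$, and
\begin{equation}\label{transport}
(\Phi f)_k(\xi+z)=\phi\big(f_{k+g}(\xi+\lambda+z)\big).
\end{equation}
In particular, $\Phi$ maps $K(\cP,U+\lambda-g)$ onto $K(\cP,U)$.

\begin{lem}\label{local}
Suppose that $e_1$ is a period of $\cP$ and that $R$ is a finite union of cosets of the
group of periods. Let $K(\cP,U_0)=0$ for a cube $U_0$ of side less than $w$. Then there
is $r\in\mathbb{N}$ with the following property. If $U$ is any cube of side $w$, if
$k\in R$, and if $f\in\cP$ satisfies the equations of $U$ on all cells $k'\in R$ with
$|k'-k|\le r$, then $f_k=0$.
\end{lem}
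\begin{proof}
By \eqref{transport} with $\lambda=0$, it suffices to treat one $k$ from each coset. Fix
such a $k$. Since $\Lambda+\Z e_1$ is dense and $\R^d/\Lambda$ is compact, there is a
finite set $G\subset\Z e_1$ such that every cube $U$ of side $w$ contains
$U_0+\lambda-g$ for some $\lambda\in\Lambda$ and $g\in G$. By \eqref{finite}, there is
$r$ such that, for each $g\in G$, the equations of $U_0$ on the cells within distance
$r$ of $k-g$ force the piece on the cell $k-g$ to vanish. By \eqref{transport}, $\Phi f$
satisfies these equations for the pair $(g,\lambda)$ attached to $U$. Hence
$(\Phi f)_{k-g}=0$, that is, $f_k=0$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{slide}
Let $e_m$ be a period of $\cP$ and $w>0$. Suppose that
$$N_k(U)=\big\{(f_{k+le_m})_{l\in\Z}:~f\in K(\cP,U)\big\}$$
has finite dimension over $\F$ for every $k\in R$ and every cube $U$ of side greater
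than $w$. Then $K(\cP,U)=0$ for all these cubes.
\end{lem}
\begin{proof}
Fix $k$ and $U$, and put $\Gamma=\Lambda+\Z e_m$. Consider the cubes inside $U$ that are
concentric with $U$ and have side greater than $w$. There are uncountably many, so two
of them, $U'\subsetneq U''$, satisfy $\dim N_k(U')=\dim N_k(U'')$. By \eqref{transport},
translating a cube by an element of $\Gamma$ does not change this dimension.

Let $\gamma,\gamma'\in\Gamma$, with $|\gamma-\gamma'|$ less than half the difference of
the two sides. Then $U''+\gamma$ contains both $U'+\gamma$ and $U'+\gamma'$. Inclusion
and equality of dimensions give
$$N_k(U'+\gamma)=N_k(U''+\gamma)=N_k(U'+\gamma').$$
Since $\Gamma$ is dense, any two of its elements are joined by finitely many such steps.
Thus $N_k(U')=N_k(U'+\gamma)$ for all $\gamma\in\Gamma$.

Now let $f\in K(\cP,U)\subset K(\cP,U')$. For any $\xi\in X$, there is
$\gamma\in\Gamma$ with $\xi-k\in U'+\gamma$, and hence $f_k(\xi+z)=0$. The polynomial
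$f_k(\cdot+z)$ vanishes on a coset of $\Lambda$, so it is zero. As $k$ was arbitrary,
$f=0$.
\end{proof}

We add the variables one at a time. For $1\le m\le d$ and integers $H_2,\dots,H_m\ge0$,
let
$$R_m=\Z\times\{0,\dots,H_2\}\times\dots\times\{0,\dots,H_m\}\times\{0\}^{d-m}.$$
Let $\cW_m$ be the space over $R_m$ generated by the functions
$\prod_{j\le m}Q_{n_j}(t_j-i_j)$, $i\in\Z^m$. We shall choose $H_m$ and $w_m<1$
inductively so that
\begin{equation}\label{ind}
K(\cW_m,U)=0\quad\text{for every cube $U$ of side at least }w_m.
\end{equation}

\begin{lem}\label{base}
Statement \eqref{ind} holds for $m=1$, with $w_1$ from Lemma \ref{room}.
\end{lem}
\begin{proof}
We may assume that $U$ has side $w_1$. Suppose that $f=\sum_ic_iQ_{n_1}(t_1-i)$ is a
nonzero element of $K(\cW_1,U)$. The points $u\in\R^d$ with $U+u\subset C_0$ form a set
of positive measure. Choose one at which all the rational functions $c_i$ are defined
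and not all of them vanish. Substituting $z=u$, we obtain a nonzero real spline that
vanishes at $\xi_1+u_1\in(l,l+1)$ for all $l\in\Z$ and $\xi\in X\cap(U+le_1)$. These
points are distinct by admissibility. This contradicts Lemmas \ref{room} and
\ref{onedim}.
\end{proof}

In the next three lemmas, we fix $2\le m\le d$ and assume \eqref{ind} for $m-1$. We
write $n=n_m$ and $\cW=\cW_{m-1}$, and we regard the elements of $\cW$ as functions of
$t_1,\dots,t_{m-1}$. The cells in $R_{m-1}+le_m$ form the $l$-th \textit{layer}. Define
two spaces over $R_{m-1}+\Z e_m$ by
\begin{align*}
\cS&=\Big\{\sum_{l\in\Z}\tau^l\,Q_n(t_m-l):~\tau^l\in\cW\Big\},\\
\cT&=\Big\{\sum_{j=1}^{n-1}\sigma^j\,t_m^j+\sum_{l\in\Z}\tau^l\,\chi_{(l,l+1)}(t_m):~
\sigma^j,\tau^l\in\cW\Big\},
\end{align*}
where the superscripts on $\sigma$ and $\tau$ are indices. Both spaces have the periods
$e_1$ and $e_m$. If $f$ agrees with $\tau\in\cW$ on the $l$-th layer, then the equations
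of $U$ for $f$ on that layer are the equations of $U+le_m$ for $\tau$.

\begin{lem}\label{limit}
For each $w>w_{m-1}$, there is $H$ with the following property. If $f\in\cT$ satisfies
the equations of a cube of side $w$ on the layers $0,\dots,H$, then $f$ vanishes on
these layers.
\end{lem}
\begin{proof}
Let $U$ have side greater than $w_{m-1}$ and let $k\in R_{m-1}$. Take $r$ from Lemma
\ref{local} for $\cW$ and the side of $U$. The linear map that sends $f\in K(\cT,U)$ to
the pieces $\sigma^j_{k'}$ with $|k'-k|\le r$ has finite rank. If $f$ is in its kernel,
then each $\tau^l$ satisfies the equations of $U+le_m$ on these cells. So $\tau^l_k=0$
and $f_{k+le_m}=0$ for all $l$. Thus $N_k(U)$ has finite dimension, and Lemma
\ref{slide} gives $K(\cT,U)=0$.

We may now apply Lemma \ref{local} to $\cT$ and $w$. Let $r'$ be the resulting radius
and put $H=2r'$. A function $f$ as in the statement vanishes on the layer $r'$, so all
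$\sigma^j$ are zero. Then $\tau^0=\dots=\tau^H=0$ by the induction hypothesis.
\end{proof}

\begin{lem}\label{findim}
Let $U$ be a cube of side greater than $w_{m-1}$.
\begin{enumerate}
\item[$(i)$] If $f\in\cS$ vanishes on one layer and satisfies the equations of $U$ on an
adjacent layer, then it vanishes on that layer too.
\item[$(ii)$] $K(\cS,U)$ has finite dimension over $\F$.
\end{enumerate}
\end{lem}
\begin{proof}
$(i)$ Let $t_m=l$ be the common boundary. By smoothness, $f=(t_m-l)^{n-1}\tau$ on the
adjacent layer, with $\tau\in\cW$. The factors $\xi_m+z_m-l$ are nonzero in $\F$. Hence
$\tau$ satisfies the equations of a translate of $U$, and $\tau=0$.

$(ii)$ Take $H$ from Lemma \ref{limit} for the side of $U$. Let $K'$ consist of the
restrictions of elements of $\cS$ to the layers $0,\dots,H$ that satisfy the equations
of $U$ there. By $(i)$, $K(\cS,U)$ embeds in $K'$. Every restriction has a unique
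representation
$$f=\sum_{i\in\Z}Q_{n_1}(t_1-i)\,v_i,\qquad v_i\in\mathcal{V},$$
where $\mathcal{V}$ is a finite-dimensional space of functions of $t_2,\dots,t_m$. A
basis of $\mathcal{V}$ is given by the products $\beta\theta$. Here $\beta$ runs through
a real basis of the splines in $t_2,\dots,t_{m-1}$ on the cells of $R_{m-1}$ (with
$\beta=1$ if $m=2$), and $\theta$ runs through
\begin{equation}\label{basis}
(t_m-z_m)^j,\quad0\le j<n,\qquad z_m^{1-n}(t_m-l)_+^{n-1},\quad1\le l\le H.
\end{equation}

\head{Step: 1} \textit{If $f\in K'$ and $v_i=0$ for $|i|>L$, then $f=0$.}
For such $f$, the equations form a finite linear system. When the pieces of the functions
\eqref{basis} on the layer $k_m$ are evaluated at $t_m=\xi_m+z_m$, they give
$$\xi_m^j\qquad\text{and}\qquad
\begin{cases}\big(1+(\xi_m-l)/z_m\big)^{n-1},&k_m\ge l,\\0,&k_m<l.\end{cases}$$
The other factors involve only $z_1,\dots,z_{m-1}$. So the matrix of the system is
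$M(1/z_m)$, where $M$ is a matrix polynomial over $\R[z_1,\dots,z_{m-1}]$. Its constant
term $M(0)$ is the matrix of the same equations when each $z_m^{1-n}(t_m-l)_+^{n-1}$ is
replaced by $\chi_{(l,\infty)}(t_m)$. After this replacement, the functions
$Q_{n_1}(t_1-i)\beta\theta$ are restrictions of elements of $\cT$, and they are still
linearly independent. By Lemma \ref{limit}, $M(0)$ has full column rank. Hence some
maximal minor of $M$ is a nonzero polynomial, and $M(1/z_m)$ has full column rank.

\head{Step: 2} \textit{$\dim K'\le2n_1\dim\mathcal{V}$.}
Let $K''\subset K'$ be a subspace of finite dimension. Choose $L$ so that its elements
are determined by the $v_i$ with $|i|\le L$. Suppose that $f\in K''$ has $v_i=0$ for
$L<|i|\le L+n_1$. Each equation involves only $n_1$ consecutive indices $i$, so the
truncation of $f$ to $|i|\le L$ belongs to $K'$. It is zero by Step 1, and hence $f=0$.
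Therefore $\dim K''\le2n_1\dim\mathcal{V}$.
\end{proof}

\begin{lem}\label{step}
There are $H_m$ and $w_m<1$ for which \eqref{ind} holds.
\end{lem}
\begin{proof}
By Lemmas \ref{findim}$(ii)$ and \ref{slide}, $K(\cS,U)=0$ for all cubes of side greater
than $w_{m-1}$. Choose $w_m\in(w_{m-1},1)$. Take $r$ from Lemma \ref{local} for $\cS$
and $w_m$, and put $H_m=2r$. Then $\cW_m$ is the restriction of $\cS$ to the layers
$0,\dots,H_m$. If $U$ has side $w_m$, an element of $K(\cW_m,U)$ vanishes on the layer
$r$. By Lemma \ref{findim}$(i)$, it vanishes on all the layers $0,\dots,H_m$.
\end{proof}

This completes the induction, so \eqref{ind} holds for $m=d$. We return to real
translations. Fix a compact set $\Omega$ with $\Omega+\Lambda=\R^d$.

\begin{lem}\label{poly}
There is a nonzero real polynomial $P$ such that $P(u)c_0=0$ whenever $u\in\Omega$ and a
spline $\sum_ic_iQ_\bn(\cdot-i)$ vanishes on $u+X$.
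\end{lem}
\begin{proof}
Let $u^0\in\Omega$. Since $w_d<1$, there is a cube $U$ of side $w_d$ such that
$U+u\subset C_0$ for all $u$ near $u^0$. By local linear independence, $c_0$ is a linear
function of the piece $f_0$. We apply \eqref{finite} to $\cW_d$ and clear denominators.
This gives an identity of linear forms in $(c_i)$,
$$P_0(z)\,c_0=\sum_{k,\xi}B_{k,\xi}(z)\,f_k(\xi+z),$$
where $P_0\ne0$ and the $B_{k,\xi}$ are real polynomials, the sum is finite, and
$\xi-k\in U$ in every term. We may substitute complex numbers for the $c_i$ and a point
$u$ near $u^0$ for $z$. Then $\xi+u\in C_k$, so $f_k(\xi+u)=f(\xi+u)$. Hence
$P_0(u)c_0=0$ if $f$ vanishes on $u+X$. Cover $\Omega$ by finitely many such
neighbourhoods, and let $P$ be the product of their polynomials.
\end{proof}

\begin{lem}\label{chain}
Let $Z\subset\R^d$ be the zero set of a nonzero real polynomial $P$, and let
$G\subset\Lambda+\Z^d$ be finite. There is no infinite sequence of distinct points
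$u^0,u^1,\dots$ in $Z\cap\Omega$ with $u^{j+1}-u^j\in G$ for all $j$.
\end{lem}
\begin{proof}
Suppose that such sequences exist. They form a compact set in the product topology,
because $G$ is finite and distinctness depends only on the increments. The left shift
maps this set into itself. By Birkhoff's recurrence theorem, one such sequence $(u^j)$
is the limit of its shifts by some integers $l_1<l_2<\cdots$. Let
$$Y=\{y\in\R^d:~y+u^j-u^0\in Z\text{ for all }j\ge0\}.$$
Then $u^0\in Y\subset Z$. By Hilbert's basis theorem, the conditions with $j\le j_0$
already define $Y$, for some $j_0$. After discarding finitely many $l_\nu$, we have
$u^{l_\nu+j}-u^{l_\nu}=u^j-u^0$ for all $j\le j_0$. Put $\gamma^\nu=u^{l_\nu}-u^0$. For
$y\in Y$ and $j\le j_0$,
$$(y+\gamma^\nu)+u^j-u^0=y+u^{l_\nu+j}-u^0\in Z.$$
Thus $Y+\gamma^\nu\subset Y$. It follows that $P(u^0+\sum_\nu b_\nu\gamma^\nu)=0$ for
all finite sums with nonnegative integers $b_\nu$, and hence for all real $b_\nu$. So
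the $\gamma^\nu$ span a proper subspace. But they are infinitely many distinct points of
$\Lambda+\Z^d$ in a bounded set. This contradicts Lemma \ref{arith}$(iii)$.
\end{proof}

\section{Proofs of Theorems \ref{main}--\ref{order}}
We begin with the counting criterion, since the other two theorems follow from it.

\head{Proof of Theorem \ref{criterion}:}
Suppose that a nonzero spline $f=\sum_kc_kQ_\bn(\cdot-k)$ vanishes on $x+X$. For each
$k\in\Z^d$, choose $u(k)\in\Omega\cap(x-k+\Lambda)$. These points are distinct because
$\Lambda\cap\Z^d=\{0\}$. The spline $f(\cdot+k)$ vanishes on $u(k)+X$. By Lemma
\ref{poly},
$$c_k\ne0\quad\Longrightarrow\quad P(u(k))=0.$$
Form a graph on $\{k:c_k\ne0\}$ by joining $k$ and $k'$ when $|k-k'|\le|\bn|$. Along an
edge, $u(k')-u(k)$ lies in $(\Omega-\Omega)\cap(k-k'+\Lambda)$, and hence in a fixed
finite subset of $\Lambda+\Z^d$. By Lemma \ref{chain}, the graph has no infinite path.
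It is locally finite, so all its components are finite.

Let $I$ be a component and $h=\sum_{k\in I}c_kQ_\bn(\cdot-k)$. B-splines from different
components have disjoint supports, so $h$ vanishes on $x+X$. Let $\kappa$ be the
lexicographically smallest vector $(k_2,\dots,k_d)$ with $k\in I$. On
$\R\times(\kappa+(0,1)^{d-1})$, we have
$$h(t)=\sigma(t_1)\prod_{j=2}^dQ_{n_j}(t_j-\kappa_j),\qquad
\sigma=\sum_{(i,\kappa)\in I}c_{(i,\kappa)}Q_{n_1}(\cdot-i)\ne0,$$
and the product is positive. Thus $\sigma$ vanishes at the first coordinates of all
points of $x+X$ in this set. These coordinates are distinct. Lemma \ref{room}, applied
to unit cubes, and Lemma \ref{onedim} give $\sigma=0$. This contradiction proves the
uniqueness assertion. The remaining assertions follow from Theorem \ref{char}. \qed

\head{Proof of Theorem \ref{main}:}
Assume $(i)$. By Lemma \ref{arith}$(ii)$, there is $n_0$ such that $a_L(U)\ge L$ for all
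unit cubes $U$ and all $L\ge n_0$. Then \eqref{count} holds whenever $n_1\ge n_0$, and
Theorem \ref{criterion} gives $(ii)$. The implications
$(ii)\Rightarrow(iii)\Rightarrow(iv)$ follow from Theorem \ref{char}.

Assume $(iv)$. Then $\mathcal{G}(Q_\bn,X\times\Z^d)$ is a frame by Theorem \ref{char}.
We use the Balian--Low theorem of Ascensi, Feichtinger and Kaiblinger \cite{AFK}: if $g$
belongs to the modulation space $M^1(\R^d)$ and $\mathcal{G}(g,\Delta)$ is a frame for
$L^2(\R^d)$, then the lower Beurling density of $\Delta\subset\R^{2d}$ is greater than
one. The window $Q_\bn$ lies in $M^1(\R^d)$, since it has compact support and an
integrable Fourier transform. Hence $D(X)>1$. \qed

\head{Proof of Theorem \ref{order}:}
By Fubini's theorem, almost every $\Lambda_0=A\Z^d$ has a nonresonant dilate. Each
determinant $\det(sAM_1-M_2)$ from \eqref{NR} is then a nonzero polynomial in $s$. So
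all but countably many dilates of $\Lambda_0$ are nonresonant.

The function $\psi(y)=|y|^{-1}\big(1+\big|\log|y|\big|\big)^{-1-\epsilon/d}$, with
$\psi(0)=\infty$, is integrable on $\R$. Siegel's mean value theorem \cite{Si} states
that the average, over lattices of density one, of the sum of a nonnegative Borel function
over the nonzero lattice points equals the integral of that function. Passing to the dual
lattice preserves the invariant measure. Hence, for almost every $\Lambda_0$,
\begin{equation}\label{siegel}
\sum_{0\ne\eta\in\Lambda_0^*}\ \prod_{j=1}^d\psi(\eta_j)<\infty.
\end{equation}
Fix such a lattice. Constants below depend only on $\Lambda_0$, $d$ and $\epsilon$.

Let $L\ge2$ and let $\Pi$ be a translate of $(0,L)\times(0,1)^{d-1}$. Let $\varphi_j$ be
the trapezoidal function that vanishes outside the $j$-th side of $\Pi$ and rises
linearly to $1$ over a distance $1/(2L)$ at both ends. Put
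$\varphi(t)=\prod_j\varphi_j(t_j)$. Then $\varphi\le\chi_\Pi$, $\int\varphi\ge L-d$, and
$$|\widehat{\varphi_j}(y)|\le\min\big(L,|y|^{-1},L|y|^{-2}\big)
\le C'(\log L)^{1+\epsilon/d}\,\psi(y).$$
Also $\psi(D^{1/d}y)\le C'\psi(y)$ for $1<D\le2$. By Poisson summation and
\eqref{siegel},
$$\#(X\cap\Pi)\ge\sum_{\xi\in X}\varphi(\xi)
=D\sum_{\eta\in\Lambda_0^*}\widehat\varphi(D^{1/d}\eta)
\ge DL-C''(\log L)^{d+\epsilon}.$$
Therefore \eqref{count} holds if
$$n_1\ge2+\sup_{L\ge2}\big(C''(\log L)^{d+\epsilon}-(D-1)L\big).$$
Since $C''(\log L)^{d+\epsilon}\le C'''\sqrt L$, the expression in the supremum is
negative for $L>(C'''/(D-1))^2$. So the right-hand side is at most
$C\big(\log\frac2{D-1}\big)^{d+\epsilon}$, and Theorem \ref{criterion} applies. \qed

\end{document}
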